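\documentclass{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\X{{\mathcal X}}
\def\cR{{\mathcal R}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\tr{{\rm tr}\,}
\def\bs{\hfill$\square$\medskip}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{On Jacobi matrices sharing a Julia set,\\ and their spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J$ be the Jacobi matrix of the equilibrium measure on the real Julia set of an expanding polynomial of degree $d$. Every right limit of $J$ carries a $d$-adic address. We prove that two right limits have mutually singular spectral measures unless their addresses differ by an ordinary integer. For $z^2-\lambda$, $\lambda>3$, this answers a question of Eichinger, Luki\'c and Yuditskii, and shows that two operators of the hull are unitarily equivalent only if they are translates of each other.
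\end{abstract}

\section{Introduction}

Let $T$ be a monic real polynomial of degree $d\geq2$, and let $I=[-\xi,\xi]$ be a segment which satisfies $T^{-1}(I)\subset I$ and contains no critical value of $T$. Up to a real affine conjugation and a passage to the second iterate, these are all the expanding polynomials with real Julia set. The basic example is $z^2-\lambda$ with $\lambda>2$. Denote by $E$ the Julia set of $T$ and by $\mu$ its equilibrium measure. The orthonormal polynomials of $\mu$ satisfy
\[
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad a_0=0,
\]
and this recurrence defines a Jacobi matrix $J$.

Put $a_m=b_m=0$ for $m<0$, and let $J^{(n)}$ be the matrix on $\ell^2(\Z)$ with coefficients $a_{n+m},b_{n+m}$, $m\in\Z$. Suppose that along a sequence $n\to\infty$ the matrices $J^{(n)}$ converge entrywise to $H$, and that $n$ converges to $\kappa$ in the ring $\Z_d$ of $d$-adic integers. Then we call $H$ a \emph{right limit} with \emph{address} $\kappa$. Its spectrum lies in $E$. The translates of $H$ are right limits with addresses in $\kappa+\Z$, and they are unitarily equivalent to $H$. We study the opposite question: can two right limits with addresses $\kappa,\hat\kappa$ such that
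\begin{equation}\label{1}
\kappa-\hat\kappa\notin\Z
\end{equation}
have a common part of their spectral measures? Let us recall what is known about questions of this kind.

For reflectionless Jacobi matrices on homogeneous sets, and more generally on regular Widom sets with the direct Cauchy theorem, the spectrum is absolutely continuous and all operators of a hull are unitarily equivalent \cite{sy2}. For ergodic Schr\"odinger operators, Deift and Simon \cite{ds} showed that the singular parts of the spectral measures are mutually singular for almost every pair of phases. A statement of this type does not decide any prescribed pair.

For $T=z^2-\lambda$ with $\lambda>3$, the coefficients of $J$ extend continuously to $\Z_2$ (\cite{bbm}, see also \cite{bgh}). The analogous result for sufficiently hyperbolic $T$ was proved in \cite{pvy}. In these cases there is exactly one right limit $J_\kappa$ with each address $\kappa$, and the operators $J_\kappa$ form the hull of a limit periodic matrix. In the quadratic case $J_0$ splits into two half-line matrices, whose spectral measures are $\mu$ and an eigenmeasure of a Ruelle operator \cite{sy1}.

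Finally, Eichinger, Luki\'c and Yuditskii \cite{ely} proved that for $\lambda>3$ every $J_\kappa$ has purely singular continuous spectrum. They posed as an open problem whether the spectral measure of $J_\kappa$ is singular to that of $J_0$ when $\kappa$ has periodic digits, for instance when $\kappa=1+\sum_{k\geq0}2^{2k+1}=1/3$.

We answer this affirmatively, for all pairs of addresses and for all $T$ as above. No almost periodicity is assumed.

\begin{mainthm}
Let $H,\hat H$ be right limits of $J$ whose addresses satisfy \eqref{1}. Then every spectral measure of $H$ is singular to every spectral measure of $\hat H$.
\end{mainthm}

In the limit periodic case this classifies the hull up to unitary equivalence.

\begin{maincor}
Suppose that the coefficients of $J$ extend continuously to $\Z_d$, as is the case for $z^2-\lambda$ with $\lambda>3$. Then $J_\kappa$ and $J_{\hat\kappa}$ are unitarily equivalent if $\kappa-\hat\kappa\in\Z$, and have mutually singular spectral measures otherwise.
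\end{maincor}

Theorem 1 will be deduced from a uniform statement. Let $\X$ be the closure of the set of pairs $(J^{(n)},n)$, $n\geq0$, with entrywise convergence in the first component and $d$-adic convergence in the second. This compact set consists of these pairs and of the right limits with their addresses. Call an index $i$ a \emph{break} of $\delta\in\Z_d$ if the digits of $\delta$ in the places $i,i+1$ are neither both $0$ nor both $d-1$. Thus $\delta\in\Z$ exactly when $\delta$ has finitely many breaks.

\begin{mainthm}
For every $\varepsilon>0$ there exists $N=N(T,\varepsilon)$ with the following property. If $(H,\kappa),(\hat H,\hat\kappa)\in\X$ and $\kappa-\hat\kappa$ has at least $N$ breaks, then the spectral measures $\nu,\hat\nu$ of the vector $e_0$ for $H,\hat H$ satisfy
\[
\int\sqrt{d\nu\,d\hat\nu}<\varepsilon .
\]
\end{mainthm}

The next corollary compares the spectral measures with $\mu$, which is the density of states.

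\begin{maincor}
If the address of a right limit is not an integer, then all its spectral measures are singular to $\mu$.
\end{maincor}

Theorem 2 also gives information about $J$ itself.

\begin{maincor}
If $n-m$ has at least $N(T,\varepsilon)$ breaks, then
\[
\sup_{t\in\R}|\langle e_n,e^{itJ}e_m\rangle|\leq\int|p_np_m|\,d\mu<\varepsilon .
\]
\end{maincor}

It would not be enough to require $|n-m|$ to be large, since $\int|p_0p_{d^j}|\,d\mu$ does not depend on $j$. Our proof uses compactness and gives no explicit value of $N$.

The method comes from Pakovich's work \cite{p} on polynomials sharing preimages of compact sets. There the polynomials of least deviation on a preimage are found by averaging over fibres, by means of the adic expansion with respect to a polynomial (see also \cite{kb}). Their uniqueness turns a coincidence of sets into a functional equation, which is then solved by Ritt's theory. We carry out the first step for a weighted quadratic deviation and for all degrees, including those not divisible by $d$. It follows that the images of a spectral measure under the iterates of $T$ stay in a compact family of explicit measures. A common part of two spectral measures then produces an exact functional equation, which we solve by comparing its behaviour at the critical points and at infinity.

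Two further ingredients have predecessors. For quadratic $T$, the renormalization of the $2\times2$ spectral measure, and test functions with poles on the critical orbit, appear in \cite{ely}. The use of martingales to separate measures goes back to Kakutani \cite{k}.

Section 2 treats the polynomials of least deviation. In section 3 we pass to limits and describe the case of integer addresses. Section 4 solves the functional equation, and section 5 contains the proofs of the results stated above.

\section{Weighted approximations on preimages}

Throughout, $C$ denotes positive constants depending only on $T$, and $\Omega=\C\setminus I$. The polynomial $T$ maps $\Omega$ into itself, and all orbits in $\Omega$ tend to infinity. The set $E$ is a Cantor set of zero length, on which $T$ is expanding and conjugate to the full shift \cite{br}.

For $y\in I$ the equation $T(x)=y$ has $d$ simple roots in $I$, and the critical points separate them. Hence
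\begin{equation}\label{sign}
T''(c)\,(y-T(c))>0,\qquad \frac{vT'(v)}{T(v)-y}>0
\end{equation}
for every critical point $c$ and every $v\in\R\setminus I$. For a scalar or matrix measure $\sigma$ on $E$ define $T^*\sigma$ by
\[
\int g\,d(T^*\sigma)=\int\frac1d\sum_{T(x)=y}g(x)\,d\sigma(y).
\]
Then $T^*\mu=\mu$ (see \cite{br}). The push-forward of $\sigma$ is denoted by $T_*\sigma$.

Let $P_n$ be the monic orthogonal polynomials of $\mu$, and put $h_n=\int P_n^2d\mu$ and $M_n=P_{n+1}/P_n$. By Newton's formulas, the fibre sum of a polynomial of degree less than $dk$ has degree less than $k$ in $y$. This gives the known relations (\cite{bgh}, \cite{gv})
\begin{equation}\label{comp}
P_{dk}=P_k\circ T,\qquad h_{dk}=h_k,\qquad \sum_{T(x)=y}p_m(x)=0\ \text{ if } d\nmid m.
\end{equation}
The last sum vanishes because it is a polynomial orthogonal to every $p_k(y)$.

For $v\in\R\setminus I$ let $\rho_n(v)$ be the minimum of $\int P^2|v-x|\,d\mu$ over monic polynomials of degree $n$. The polynomial of least deviation is unique, and orthogonality shows that it equals
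\[
K_{n,v}(x)=\frac{P_{n+1}(x)-M_n(v)P_n(x)}{x-v},\qquad\text{with}\quad \rho_n(v)=|M_n(v)|\,h_n .
\]
Consider the probability measures
\begin{equation}\label{nu}
\nu_{n,v}=\frac{K_{n,v}^2|v-x|}{\rho_n(v)}\,\mu=\frac{(M_n(v)p_n-a_{n+1}p_{n+1})^2}{M_n(v)(v-x)}\,\mu ,
\end{equation}
and their limit $\nu_{n,\infty}=p_n^2\mu$ as $v\to\infty$.

\begin{theorem}\label{dev}
Let $n=dk+s$, $0\leq s<d$, and $v\in\R\setminus I$. Put $W(x)=(x-v)T'(x)$, and let $U$ be the set of its $d$ zeros. Then
\begin{equation}\label{min}
\rho_n(v)=d\,\min_B\sum_{u\in U}\frac{B(u)^2}{|W'(u)|}\,\rho_k(T(u)),
\end{equation}
where $B$ runs over the monic polynomials of degree $s$. Moreover, $T_*\nu_{n,v}$ is a convex combination of the measures $\nu_{k,T(u)}$, $u\in U$.
\end{theorem}

Letting $v\to\infty$, we see that the last assertion also holds for $v=\infty$, where $U$ consists of $\infty$ and the critical points, and $T(\infty)=\infty$.

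\begin{corollary}\label{low}
We have $a_n\geq C^{-1}$ if $d\nmid n$, and $a_{dk}\geq C^{-1}a_k$ for all $k$.
\end{corollary}

In the other direction we use a result of Bellissard, Geronimo, Volberg and Yuditskii \cite[\S3.2]{bgvy}:
\begin{equation}\label{small}
\sup_k a_{kd^j}\to0\quad\text{as } j\to\infty .
\end{equation}

Put $\Psi_n=(p_n,\,a_{n+1}p_{n+1})^\top$. The next statement is a form of the known description of the blocks of $J$ (\cite{gv}, \cite[\S3.1]{bgvy}). We include a short proof.

\begin{theorem}\label{mat}
Let $n=dk+s$, $0\leq s<d$. There is a $2\times2$ polynomial matrix $D_n$ such that
\[
D_n(x)\Psi_n(x)=\Psi_k(T(x)),\qquad \det D_n=T'/d .
\]
Its entries are polynomials, depending only on $s$, in $x$ and in the numbers $b_m$, $a_m$, $a_m^{-1}$ with $dk<m<dk+d$. If $s=0$, its first row is $(1,0)$. If $s=d-1$, its second row is $(0,\ a_{dk+1}\cdots a_{dk+d-1})$.
\end{theorem}

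\noindent{\it Proof of theorem \ref{dev}.} For a real polynomial $A$ of degree less than $d$, let $A^\sharp$ be the quotient in the division of $AW$ by $T$. The linear map $A\mapsto A^\sharp$ preserves degrees and multiplies leading coefficients by $d$. Therefore $A\mapsto(A^\sharp(u))_{u\in U}$ is a bijection onto $\R^U$. For a real polynomial $P$ with $T$-adic expansion $P=\sum_iA_iT^i$, $\deg A_i<d$, put
\[
P_{[u]}(y)=\sum_iA_i^\sharp(u)\,y^i .
\]
We claim that for $y\in I$
\begin{equation}\label{fib}
\sum_{T(x)=y}P(x)^2|v-x|=\sum_{u\in U}\frac{P_{[u]}(y)^2\,|T(u)-y|}{|W'(u)|}.
\end{equation}
Indeed, fix $y$ and put $A=\sum_iy^iA_i$. The polynomial $R=AW-A^\sharp\,(T-y)$ has degree less than $d$. It equals $PW$ on the fibre over $y$, and $R(u)=-P_{[u]}(y)(T(u)-y)$ for $u\in U$. The residues of $R^2/(W(T-y))$ add up to zero, that is,
\[
\sum_{T(x)=y}P(x)^2(v-x)=\sum_{u\in U}\frac{P_{[u]}(y)^2\,(T(u)-y)}{W'(u)}.
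\]
By \eqref{sign} every nonzero term here has the sign of $v$, and \eqref{fib} follows.

Now let $P$ run over the monic polynomials of degree $n$. Then $B=A_k^\sharp/d$ runs over the monic polynomials of degree $s$. The coefficient of $y^k$ in $P_{[u]}$ is $d\,B(u)$, and the lower coefficients of the $d$ polynomials $P_{[u]}$ can be prescribed independently. Integrating \eqref{fib} and using $T^*\mu=\mu$, we get
\[
\int P^2|v-x|\,d\mu=\frac1d\sum_{u\in U}\frac1{|W'(u)|}\int P_{[u]}(y)^2\,|T(u)-y|\,d\mu(y).
\]
For fixed $B$ this is minimal exactly when $P_{[u]}=d\,B(u)K_{k,T(u)}$ for all $u$, which proves \eqref{min}. By uniqueness, the polynomial obtained from the optimal $B$ is $K_{n,v}$. Substituting it into \eqref{fib}, we express $T_*\nu_{n,v}$ as a combination of the $\nu_{k,T(u)}$ with nonnegative coefficients. These add up to one, since all the measures have mass one. \bs

\noindent{\it Proof of corollary \ref{low}.} Fix $v=2\xi$. For real $t\notin I$ the ratio $\rho_n(t)/h_n$ lies between $|t|-\xi$ and $|t|+\xi$. Since $s<d$, no monic polynomial of degree $s$ vanishes on all of $U$. Hence \eqref{min} gives $C^{-1}\leq h_{dk+s}/h_k\leq C$. It remains to use $a_n^2=h_n/h_{n-1}$. \bs

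\noindent{\it Proof of theorem \ref{mat}.} The recurrence gives
\[
\Psi_m=\begin{pmatrix}0&a_m^{-1}\\-a_m&(x-b_m)a_m^{-1}\end{pmatrix}\Psi_{m-1},
\]
and this matrix has determinant one. By \eqref{comp},
\[
\Psi_k\circ T=(p_{dk},\ a_{dk+1}\cdots a_{dk+d}\,p_{dk+d})^\top .
\]
We define the first row of $D_n$ by running the recurrence back to $\Psi_{dk}$, and the second by running it forward to $\Psi_{dk+d-1}$. Then $\det D_n=\det D_{dk}$. The matrix $D_{dk}$ is triangular, and its determinant is the characteristic polynomial of the block of $J$ with indices $dk<m<dk+d$.

This block has $d-1$ distinct eigenvalues. Let $c$ be one of them, let $(\gamma_m)$ be an eigenvector, and put $\varphi=\sum\gamma_mp_m$. Then $(x-c)\varphi$ is a nonzero combination of $p_{dk}$ and $p_{dk+d}$, so it equals $Q(T(x))$ for a polynomial $Q\neq0$. By \eqref{comp},
\[
0=\sum_{T(x)=y}\varphi(x)=Q(y)\,\frac{T'(c)}{y-T(c)} .
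\]
Thus $T'(c)=0$, and the characteristic polynomial is $T'/d$. \bs

\section{Solutions of $D\Sigma D^\top=T^*\tilde\Sigma$}

Let $(H,\kappa)\in\X$. From now on $a_m,b_m$ denote the coefficients of the two-sided matrix under consideration, so that $a_m$ joins the sites $m-1$ and $m$. By corollary \ref{low} and \eqref{small},
\begin{equation}\label{zero}
a_m=0\ \text{ if }\kappa+m=0,\qquad a_m>0\ \text{ if }\kappa+m\notin\{0,-1,-2,\dots\}.
\end{equation}
Moreover, if $H$ is a right limit, then $a_m>0$ whenever $\kappa+m\neq0$.

Let $\Sigma$ be the $2\times2$ spectral measure of $H$ for the pair of vectors $e_0,\ a_1e_1$. Let $H_-$ be the restriction of $H$ to the sites $m\leq0$, and put
\[
M(z)=\langle e_0,(z-H_-)^{-1}e_0\rangle^{-1},\qquad w(z)=(1,M(z))^\top .
\]
For $H=J^{(n)}$ we have $\Sigma=\Psi_n\Psi_n^\top\mu$ and $M=M_n$. The measure $\Sigma$ is supported on $E$ and depends weakly continuously on $H$. The function $M$ is holomorphic and has no zeros in $\Omega$, and it depends continuously on $H$ there. It is meromorphic in $\C\setminus E$: either it is rational, or $H$ is a right limit and the essential spectrum of $H_-$ lies in $E$. Also,
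\begin{equation}\label{M}
M(z)=z-b_0-a_0^2\int\frac{d\tau(x)}{z-x}
\end{equation}
for a probability measure $\tau$ on $I$, and $|M(v)-v|\leq\xi$ for $v\in\R\setminus I$.

Let $\Pi$ consist of $\infty$ and of the forward orbits of the critical values. This is a compact countable set whose only accumulation point is $\infty$. Fix $z_0$ with $\xi<z_0<\min_{v\in\Pi}|v|$. For $v\in\Pi$ define symmetric matrices
\[
F_v(x)=\frac1{M(v)(v-x)}\begin{pmatrix}M(v)^2&-M(v)\\-M(v)&1\end{pmatrix},\qquad F_\infty=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
We call a matrix function \emph{admissible} for $H$ if it has the form $F=\int F_v\,d\alpha(v)$, where $\alpha$ is a probability measure on $\Pi$. Such a function is meromorphic in $\C$, with poles only in $\Pi$. Its restriction to $I$ depends continuously on $(H,\alpha)$ in the uniform norm. By \eqref{nu}, $\tr(F\Sigma)$ is a probability measure. We write $F[u]=u^\top Fu$.

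\begin{lemma}\label{est}
Let $F$ be admissible for $H$.

\noindent a) If $0\leq\theta\leq M(z_0)$, then $C^{-1}\leq F(z_0)[(1,\theta)^\top]\leq C$.

\noindent b) The function $f(z)=F(z)[w(z)]$ is holomorphic in $\Omega$, real on $\R\setminus I$, and positive at $\pm z_0$. At infinity $f(z)\sim{\rm const}\cdot z^o$ for an integer $o$ with $|o|\leq C$.
\end{lemma}

\noindent{\it Proof.} a) For finite $v$ we must estimate $(M(v)-\theta)^2/(M(v)(v-z_0))$. If $v>0$, then \eqref{M} gives $v-z_0\leq M(v)-\theta\leq M(v)$. If $v<0$, then $|M(v)|\leq|M(v)-\theta|\leq|M(v)|+z_0+\xi$. Together with $|M(v)-v|\leq\xi$, this gives bounds independent of $v$ and $H$.

b) For finite $v$ we have
\[
F_v(z)[w(z)]=\frac{v-z}{M(v)}\left(\frac{M(v)-M(z)}{v-z}\right)^2
=\frac{v-z}{M(v)}\left(1+a_0^2\int\frac{d\tau(x)}{(v-x)(z-x)}\right)^2 .
\]
This is positive at $\pm z_0$, because $M$ is injective on $\R\setminus I$. The formula also shows that the functions $f(z)/z$, taken for all $H$ and $F$, are holomorphic and locally uniformly bounded in $\Omega\cup\{\infty\}$. By a), no sequence of them tends to zero. By Montel's theorem, their orders of vanishing at infinity are bounded. \bs

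We call $(\tilde H,\tilde\kappa)$ a \emph{parent} of $(H,\kappa)$ if these two elements of $\X$ are simultaneous limits of $(J^{(k)},k)$ and $(J^{(n)},n)$ with $k=\lfloor n/d\rfloor$. This is a closed relation, and every element of $\X$ has a parent. We have $\kappa=d\tilde\kappa+s$ with $0\leq s<d$. By corollary \ref{low} the matrices $D_n$ converge to a polynomial matrix $D$, which depends continuously on $(H,\kappa)$. Theorem \ref{mat} gives
\begin{equation}\label{ren}
D\,\Sigma\,D^\top=T^*\tilde\Sigma,\qquad\det D=T'/d,
\end{equation}
\begin{equation}\label{w}
D(z)w(z)=\tilde w(T(z))/m(z),\qquad z\in\Omega .
\end{equation}
Here $m$ is the limit of $p_n/p_{dk}$. It is holomorphic and has no zeros in $\Omega$, and it has a pole of order $s$ at infinity.

Let $c$ be a critical point. Since $\det D$ has a simple zero at $c$, the matrix $D(c)$ has rank one. For finite $n$ the image of $D_n(c)$ contains the nonzero vector $\Psi_k(T(c))$, which is proportional to $(1,M_k(T(c)))^\top$. Passing to the limit, we get
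\begin{equation}\label{crit}
D(c)=\tilde w(T(c))\,\ell^\top\quad\text{for some }\ell\in\C^2\setminus\{0\}.
\end{equation}
Finally, by theorem \ref{dev}, for every $F$ admissible for $H$ there is $\tilde F$ admissible for $\tilde H$ such that
\begin{equation}\label{push}
T_*\tr(F\Sigma)=\tr(\tilde F\tilde\Sigma).
\end{equation}

A \emph{tower} is a sequence $(H_j,\kappa_j)\in\X$, $j\in\Z$, in which the term $j+1$ is a parent of the term $j$. We attach the index $j$ to the objects $\Sigma,M,w,D,m,s$ of the $j$-th term. A \emph{weight} on a tower is a sequence of nonzero symmetric matrix measures $S_j$ such that
\[
0\leq S_j\leq\Sigma_j,\qquad D_jS_jD_j^\top=T^*S_{j+1}.
\]
Since $D_j$ is invertible on $E$, the measure $S_{j+1}$ determines $S_j$. The support of $S_j$ is the preimage of the support of $S_{j+1}$, so all these supports are infinite.

To describe towers with integer addresses we use the Ruelle--Perron--Frobenius theorem \cite[Theorem 1.7]{bo}, in the following form. For $\beta\in\R$ there is a probability measure $\mu_\beta$ with support $E$ such that $|T'|^{-\beta}T^*\mu_\beta$ is proportional to $\mu_\beta$. If $\sigma_j$, $j\geq j_0$, are nonzero positive measures on $E$ and $\sigma_j$ is proportional to $|T'|^{-\beta}T^*\sigma_{j+1}$ for each $j$, then every $\sigma_j$ is proportional to $\mu_\beta$. (This follows from the uniform convergence of the normalized powers of the Ruelle operator on continuous functions.) In particular, $\mu_0=\mu$.

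\begin{lemma}\label{int}
Suppose that the addresses of a tower are integers. Put $\beta=0$ and $r_j=\kappa_j$ if they are nonnegative, and put $\beta=2$ and $r_j=-1-\kappa_j$ if they are negative. Let $q_r$ be the orthonormal polynomials of $\mu_\beta$. Then every weight has the form $S_j=\gamma\Sigma_j$ with a constant $\gamma>0$. Furthermore, $\Sigma_j=u_ju_j^\top\mu_\beta$, where $u_j$ is a polynomial vector such that
\[
u_j(z_0)=q_{r_j}(z_0)\,(1,\theta_j)^\top,\qquad 0\leq\theta_j\leq M_j(z_0).
\]
\end{lemma}

\noindent{\it Proof.} For large $j$ we have $r_j=0$. For such $j$, by \eqref{zero}, $\Sigma_j=uu^\top\sigma_j$, where $\sigma_j$ is the spectral measure of $e_0$. Here $u=(1,x-b_0)^\top$ in the first case and $u=(1,0)^\top$ in the second. By theorem \ref{mat}, the first row of $D_j$ is $(1,0)$ in the first case. In the second case $D_j$ is triangular, and its upper left entry is a constant multiple of $T'$.

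Hence, by \eqref{ren}, $\sigma_j$ is proportional to $|T'|^{-\beta}T^*\sigma_{j+1}$, and so $\sigma_j=\mu_\beta$. Since $S_j\leq\Sigma_j$, the measure $S_j$ is also $uu^\top$ times a scalar measure, and the same argument shows that $S_j$ is a multiple of $\Sigma_j$. By \eqref{ren}, the relation $S_j=\gamma\Sigma_j$ then holds for all $j\in\Z$ with one constant $\gamma$.

For arbitrary $j$, by \eqref{zero}, the site $0$ belongs to a half-line block of $H_j$ and lies at distance $r_j$ from its end. Translate each $H_j$ so that this end becomes the site $0$. We obtain a tower with all addresses $0$ or all addresses $-1$. By what was just proved, the block is the Jacobi matrix of $\mu_\beta$.

Write $r=r_j$. In the first case $u_j=(q_r,a_1q_{r+1})^\top$ and $\theta_j=M_j(z_0)$. In the second case $u_j=(q_r,a_1q_{r-1})^\top$, where $q_{-1}=0$. Then $\theta_j\geq0$, and
\[
M_j(z_0)-\theta_j=\langle e_0,(z_0-H_j)^{-1}e_0\rangle^{-1}>0 .
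\]
This completes the proof. \bs

\section{Solutions of $\tr(F_jS_j)=\tr(\hat F_j\hat S_j)$}

This section is devoted to the following rigidity statement. Objects belonging to the second tower are marked by a hat.

\begin{theorem}\label{rig}
Consider two towers with weights $S_j$, $\hat S_j$. Suppose that for every $j\in\Z$ there are admissible $F_j$, $\hat F_j$ such that
\begin{equation}\label{eq}
\tr(F_jS_j)=\tr(\hat F_j\hat S_j).
\end{equation}
Then $\kappa_j-\hat\kappa_j\in\{-1,0,1\}$ for all $j$.
\end{theorem}

We need three lemmas. A point will be called \emph{precritical} if its orbit contains a critical point. Such an orbit contains exactly one critical point, since the critical values lie in $\Omega$. The precritical points form an infinite subset of $I$.

\begin{lemma}\label{orb}
Let $Z_j\subset\Omega$, $j\in\Z$, be sets such that, for $z\in\Omega$, we have $z\in Z_j$ if and only if $T(z)\in Z_{j+1}$. Suppose that each $Z_j$ either equals $\Omega$ or has no accumulation point in $\Omega$. Then either all $Z_j$ are empty, or all of them equal $\Omega$.
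\end{lemma}

\noindent{\it Proof.} Let $z\in Z_j$. Applying an iterate of $T$, we may assume that $z$ is close to infinity, where there is a B\"ottcher coordinate $B$ with $B\circ T=B^d$. If $\zeta^{d^n}=1$, then $B^{-1}(\zeta B(z))$ and $z$ have the same image under the $n$-th iterate of $T$. So all these points belong to $Z_j$, and they accumulate in $\Omega$. Thus $Z_j=\Omega$. Then $Z_{j-1}=\Omega$, and $Z_{j+1}$ contains an open set, so that $Z_{j+1}=\Omega$ as well. \bs

Let $\cM$ be the field of meromorphic functions on $\C$. A subspace $\mathcal V\subset\cM^N$ has a fibre $\mathcal V(x)\subset\C^N$ at each $x\in\C$, formed by the values at $x$ of the elements of $\mathcal V$ which are holomorphic at $x$. The fibres have dimension $\dim_{\cM}\mathcal V$ and depend holomorphically on $x$.

Denote by $\cR_j$ the set of pairs $(G,\hat G)$ of symmetric $2\times2$ matrices over $\cM$ such that, for some entire function $g\not\equiv0$, the matrices $gG$, $g\hat G$ are entire and
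\[
\tr(gGS_j)=\tr(g\hat G\hat S_j).
\]
This is a vector space over $\cM$, and it contains $(F_j,\hat F_j)$. Put $\cK_j=\{G:(G,0)\in\cR_j\}$. By the \emph{pull-back} of a pair $(G,\hat G)$ from the level $j+1$ we mean the pair
\[
\bigl(D_j^\top(G\circ T)D_j,\ \hat D_j^\top(\hat G\circ T)\hat D_j\bigr).
\]

\begin{lemma}\label{inv}
The space $\cR_j$ is spanned by the pull-backs of the elements of $\cR_{j+1}$. The same is true for $\cK_j$ and $\cK_{j+1}$.
\end{lemma}

\noindent{\it Proof.} For entire $G$ we have
\[
\tr\bigl(D_j^\top(G\circ T)D_jS_j\bigr)=T^*\tr(GS_{j+1}).
\]
So the pull-backs lie in $\cR_j$.

Conversely, Lagrange interpolation on the fibres of $T$ shows that each element of $\cM$ can be written uniquely as $\sum_{i<d}x^ig_i(T(x))$ with $g_i\in\cM$. Hence each element of $\cR_j$ is a sum over $i<d$ of $x^i$ times the pull-back of some pair $(G_i,\hat G_i)$. Every nonzero entire function divides a nonzero entire function of $T$, namely its product over the fibre. Multiplying by a suitable function of $T$, we may therefore assume that all $G_i,\hat G_i$ are entire and that
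\[
\sum_{i<d}x^i\,T^*\eta_i=0,\qquad\text{where}\quad\eta_i=\tr(G_iS_{j+1})-\tr(\hat G_i\hat S_{j+1}).
\]
Write $\eta_i=\varphi_i\eta$ with one positive measure $\eta$. For $\eta$-almost every $y$, the polynomial $\sum_i\varphi_i(y)x^i$ vanishes at the $d$ points of the fibre over $y$. So all $\eta_i$ vanish, and $(G_i,\hat G_i)\in\cR_{j+1}$. If the second component of the given element is zero, then all $\hat G_i$ are zero. \bs

Thus the dimensions of $\cR_j$ and $\cK_j$ do not depend on $j$. For every $x$ the pull-back maps $\cR_{j+1}(T(x))$ into $\cR_j(x)$, and it is a bijection if $x$ is not critical. At a critical point $c$, by \eqref{crit}, it acts as follows:
\begin{equation}\label{atc}
(G,\hat G)\mapsto\bigl(G[w_{j+1}(T(c))]\,\ell\ell^\top,\ \ \hat G[\hat w_{j+1}(T(c))]\,\hat\ell\hat\ell^\top\bigr).
\end{equation}

\begin{lemma}\label{self}
If the spaces $\cK_j$ are nonzero, then the addresses $\kappa_j$ are integers.
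\end{lemma}

\noindent{\it Proof.} If $\dim\cK_j=3$, then $S_j$ is annihilated by a nonzero entire function. This is impossible, because its support is infinite. If $\dim\cK_j=2$, pass to the orthogonal complement of $\cK_j$ with respect to the nondegenerate quadratic form $\det$. The pull-back multiplies this form by $(\det D_j)^2$, so it respects the complements.

In either remaining case we obtain matrices $G_j\neq0$ such that $G_j$ is proportional over $\cM$ to $D_j^\top(G_{j+1}\circ T)D_j$. We normalize them to be entire and to vanish nowhere. By \eqref{w}, lemma \ref{orb} applies to the zero sets of the functions $G_j[w_j]$ in $\Omega$.

Suppose first that these functions vanish identically. Dropping the index $j$, we have
\[
G^{11}+2G^{12}M+G^{22}M^2=0\quad\text{in }\C\setminus E .
\]
If $G^{22}\equiv0$, then $M$ is meromorphic in $\C$. Otherwise the square of $G^{22}M+G^{12}$ is entire. Then this function is locally bounded, and it extends across the set $E$ of zero length by Painlev\'e's theorem. So $M$ is meromorphic in $\C$ again. By \eqref{M}, it is rational. Hence $a_m=0$ for some $m\leq0$, and $\kappa_j\in\Z$ by \eqref{zero}.

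Suppose now that the functions $G_j[w_j]$ have no zeros in $\Omega$. By \eqref{atc}, every $G_j$ has rank one at the critical points, and hence at all precritical points. Therefore $\det G_j\equiv0$, and $G_j$ is proportional to $l_jl_j^\top$, where $l_j$ is an entire vector which vanishes nowhere. The function $g_j=l_j^\top w_j$ has no zeros in $\Omega$, and
\[
D_j^\top\,(l_{j+1}\circ T)=\chi_j\,l_j
\]
for an entire function $\chi_j$. The left side does not vanish at noncritical points, where $D_j$ is invertible. At a critical point $c$ it equals $g_{j+1}(T(c))\,\ell\neq0$ by \eqref{crit}. So $\chi_j$ has no zeros.

By \eqref{w} we have $\chi_jg_jm_j=g_{j+1}\circ T$. Let $N_j$ be the winding number of $g_j$ along a large circle. Then $N_j+s_j=dN_{j+1}$, that is,
\[
\kappa_j+N_j=d(\kappa_{j+1}+N_{j+1}).
\]
Thus $\kappa_j+N_j$ is divisible by every power of $d$, and $\kappa_j=-N_j$. \bs

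\noindent{\it Proof of theorem \ref{rig}.} Put $k_j=\kappa_j-\hat\kappa_j$, so that
\begin{equation}\label{k}
k_j=dk_{j+1}+s_j-\hat s_j .
\end{equation}
It is enough to show that the $k_j$ are integers and form a bounded sequence. Indeed, if $|k_{j+1}|\geq2$, then \eqref{k} gives $|k_j|>|k_{j+1}|$, and the sequence is unbounded as $j\to-\infty$.

Consider first the case when the addresses of at least one tower, say the first, are not integers. By lemma \ref{self}, $\cK_j=0$. For $z\in\Omega$ define a linear map
\[
L_j(z):\cR_j(z)\to\C^2,\qquad(G,\hat G)\mapsto\bigl(G[w_j(z)],\ \hat G[\hat w_j(z)]\bigr).
\]
By \eqref{w}, the composition of the pull-back with $L_j(z)$ equals
\begin{equation}\label{L}
{\rm diag}\bigl(m_j(z)^{-2},\ \hat m_j(z)^{-2}\bigr)\,L_{j+1}(T(z)).
\end{equation}
So lemma \ref{orb} applies to the sets where $L_j$ is not surjective. Either all the maps $L_j(z)$ are surjective, or none of them is.

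Suppose that they are surjective. Then \eqref{atc} shows that at each critical point $c$ the fibre $\cR_j(c)$ contains a nonzero pair of the form $(G,0)$. Taking pull-backs, we get the same at all precritical points. On the other hand, since $\cK_j=0$, the projection of $\cR_j(x)$ to the second component is injective for all $x$ outside a discrete subset of $\C$. This is a contradiction.

Hence all $L_j(z)$ have rank at most one. Apply lemma \ref{orb} to the sets where the first coordinate of $L_j(z)$ is the zero functional, and then to the analogous sets for the second coordinate. By lemma \ref{est}, applied to the element $(F_j,\hat F_j)$ of $\cR_j$, these sets do not contain $z_0$. So they are empty. Consequently, the image of $L_j(z)$ is spanned by a vector $(R_j(z),1)$, where $R_j$ is holomorphic and has no zeros in $\Omega$. We obtain
\[
R_j=\frac{F_j[w_j]}{\hat F_j[\hat w_j]},\qquad\text{and, by \eqref{L},}\qquad R_j=\Bigl(\frac{\hat m_j}{m_j}\Bigr)^2R_{j+1}\circ T .
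\]
By lemma \ref{est}, $R_j(z)\sim{\rm const}\cdot z^{o_j}$ at infinity, with $|o_j|\leq C$. Moreover, $R_j$ is real on $\R\setminus I$ and positive at $\pm z_0$. Having no zeros, it is positive on both rays, and so $o_j$ is even. The functional equation gives
\[
o_j=do_{j+1}+2(\hat s_j-s_j).
\]
Comparing this with \eqref{k}, we see that $k_j+o_j/2$ is divisible by every power of $d$. Thus $k_j=-o_j/2$ is a bounded sequence of integers.

It remains to consider the case when both towers have integer addresses. By lemma \ref{int} and a comparison of total masses, \eqref{eq} takes the form
\begin{equation}\label{scal}
\varphi_j\,\mu_\beta=\hat\varphi_j\,\mu_{\hat\beta},\qquad\text{where}\quad\varphi_j=F_j[u_j],\quad\hat\varphi_j=\hat F_j[\hat u_j].
\end{equation}
The functions $\varphi_j,\hat\varphi_j$ are meromorphic in $\C$, holomorphic on $I$, and nonzero at $z_0$.

Suppose that $\beta\neq\hat\beta$, say $\beta=0$ and $\hat\beta=2$. Apply $T^*$ to \eqref{scal} and compare the result with \eqref{scal}. We find that $\varphi=\hat\varphi_0/\varphi_0$ satisfies
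\[
\varphi={\rm const}\cdot(T')^2\,(\varphi\circ T)
\]
on $E$, and hence in $\C$. By lemma \ref{orb}, $\varphi$ has no zeros or poles in $\Omega$. Then it vanishes at the critical points, and so at all precritical points. This is impossible.

Thus $\beta=\hat\beta$. Then $\varphi_j=\hat\varphi_j$ on $E$, and hence at $z_0$. By lemma \ref{int} and lemma \ref{est}a,
\begin{equation}\label{ratio}
C^{-1}\leq q_{r_j}(z_0)/q_{\hat r_j}(z_0)\leq C .
\end{equation}
Let $A$ be the Jacobi matrix of $\mu_\beta$, so that $\|A\|\leq\xi$. Expanding its resolvent in a Neumann series, we get for $r,n\geq0$
\[
\frac{q_r(z_0)}{q_{r+n}(z_0)}=\frac{\langle e_r,(z_0-A)^{-1}e_{r+n}\rangle}{\langle e_{r+n},(z_0-A)^{-1}e_{r+n}\rangle}\leq\frac{z_0+\xi}{z_0-\xi}\Bigl(\frac\xi{z_0}\Bigr)^n .
\]
So \eqref{ratio} implies that $|k_j|=|r_j-\hat r_j|$ is bounded. \bs

\section{Common parts of spectral measures}

\noindent{\it Proof of theorem 2.} Suppose that the theorem fails for some $\varepsilon>0$. Given a positive integer $L$, take $(H_0,\kappa_0),(\hat H_0,\hat\kappa_0)\in\X$ such that $\delta=\kappa_0-\hat\kappa_0$ has more than $2L^3+L$ breaks, while
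\[
\int\sqrt{d\nu\,d\hat\nu}\geq\varepsilon .
\]
Choose successive parents $(H_j,\kappa_j)$, $(\hat H_j,\hat\kappa_j)$ for $j\geq1$. In this section $T^j$ denotes the $j$-th iterate of $T$. Since $\nu=\tr(F_\infty\Sigma_0)$, formula \eqref{push} gives admissible $F_j,\hat F_j$ with
\[
T^j_*\nu=\tr(F_j\Sigma_j),\qquad T^j_*\hat\nu=\tr(\hat F_j\hat\Sigma_j).
\]

Put $\omega=\nu+\hat\nu$ and $g=d\nu/d\omega$. Let $g_j$ be the orthogonal projection of $g$ in $L^2(\omega)$ onto the subspace of functions of $T^j$. Then $0\leq g_j\leq1$. By the inequalities of Jensen and Cauchy--Schwarz,
\begin{equation}\label{mass}
\int g_j(1-g_j)\,d\omega\geq\int g(1-g)\,d\omega\geq\varepsilon^2/2 .
\end{equation}
The differences $g_j-g_{j+1}$ are orthogonal, and the sum of the squares of their norms is at most one. Hence
\[
\sum_{i\geq L}\|g_{i-L}-g_{i+L}\|^2\leq2L,
\]
and there is a break $i\geq L$ of $\delta$ for which $\|g_{i-L}-g_{i+L}\|\leq1/L$.

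Write $g_{i+L}=\psi\circ T^{i+L}$ with a Borel function $0\leq\psi\leq1$. For $|j-i|\leq L$ define
\[
S_j=(1-\psi\circ T^{i+L-j})\,\Sigma_j,\qquad\hat S_j=(\psi\circ T^{i+L-j})\,\hat\Sigma_j .
\]
By \eqref{ren}, both sequences satisfy the recursion in the definition of a weight. Furthermore,
\[
\tr(F_jS_j)=T^j_*\bigl((1-g_{i+L})g_j\,\omega\bigr),\qquad
\tr(\hat F_j\hat S_j)=T^j_*\bigl(g_{i+L}(1-g_j)\,\omega\bigr).
\]
By \eqref{mass}, each of these measures has mass at least $\varepsilon^2/2$. Their difference equals $T^j_*((g_j-g_{i+L})\omega)$, and so its total variation is at most $\sqrt2/L$.

Now renumber the levels so that $i$ becomes $0$, and let $L\to\infty$. Along a diagonal subsequence, at each level, the elements of $\X$ converge, the matrix measures converge weakly, and the admissible functions converge uniformly on $I$ to admissible functions. In the limit we obtain two towers with weights which satisfy \eqref{eq}. The weights are nonzero because of the lower bound on the masses. By theorem \ref{rig}, the limiting addresses at the level $-1$ differ by $0$ or $\pm1$.

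Returning to the original numbering, we conclude that for some large $L$
\[
\kappa_{i-1}-\hat\kappa_{i-1}\equiv0\ \text{ or }\ \pm1\pmod{d^3}.
\]
Let $\delta_j$ be obtained from $\delta$ by deleting its $j$ lowest digits. Since $\kappa_0=\hat\kappa_0+\delta$, the number $\kappa_j-\hat\kappa_j-\delta_j$ is a carry, equal to $0$ or $1$. So $\delta_{i-1}$ is congruent to $-2$, $-1$, $0$ or $1$ modulo $d^3$. In each case the digits of $\delta$ in the places $i,i+1$ are both $0$ or both $d-1$. This contradicts the choice of $i$ as a break. \bs

\noindent{\it Proof of theorem 1.} Let $m,n\in\Z$. The translate of $H$ by $m$ and the translate of $\hat H$ by $n$ are right limits with addresses $\kappa+m$ and $\hat\kappa+n$. By \eqref{1}, the difference of these addresses has infinitely many breaks. By theorem 2, the spectral measure of $e_m$ for $H$ is singular to the spectral measure of $e_n$ for $\hat H$. Since the vectors $e_m$ form a basis, the theorem follows. \bs

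\noindent{\it Proof of corollary 1.} The matrix $J_\kappa$ is the right limit with address $\kappa$. If $\kappa-\hat\kappa\in\Z$, the two operators are conjugate by a power of the shift. Otherwise theorem 1 applies. \bs

\noindent{\it Proof of corollary 2.} Apply theorem 2 to a translate of the right limit and to $(J^{(0)},0)$, for which the spectral measure of $e_0$ is $\mu$. \bs

\noindent{\it Proof of corollary 3.} The first inequality follows from the identity
\[
\langle e_n,e^{itJ}e_m\rangle=\int e^{itx}p_np_m\,d\mu .
\]
The second is theorem 2 for $(J^{(n)},n)$ and $(J^{(m)},m)$, whose spectral measures are $p_n^2\mu$ and $p_m^2\mu$. \bs

\end{document}
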